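\documentclass{amsart}

\title[Gaps in multiplicative sets]{Moments of the gaps in multiplicative sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}{Lemma}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\begin{abstract}
Under the Riemann Hypothesis for Dirichlet $L$-functions we determine the
order of magnitude of the $\gamma$-th moment of the gaps in a multiplicative
set for all $1\leq\gamma<2$, provided that the set contains more than half of
the primes in some residue class. For sets containing any positive proportion
of the primes, and for the norms from any number field, we determine the
second moment up to a factor $\log^3 x$.
\end{abstract}

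\maketitle

\section{Introduction and Results}
A set $\cN$ of positive integers is called multiplicative if its indicator
function is multiplicative, the classical example being the sums of two
squares. Let $\cP$ be the set of primes in $\cN$, put
\[
\delta(x)=\prod_{p\leq x,\ p\notin\cP}\Big(1-\frac1p\Big),
\]
and write $n^+$ for the successor of $n$ in $\cN$. If $\cP$ has positive
density, the average gap up to $x$ is of order $1/\delta(x)$, and one expects
long gaps to be so rare that
\begin{equation}\label{eq:Hooley}
\sum_{n\leq x,\ n\in\cN}(n^+-n)^\gamma\asymp x\,\delta(x)^{1-\gamma}
\end{equation}
for every fixed $\gamma\geq1$. For sums of two squares Hooley \cite{Hoo}
proved this for $\gamma<5/3$, and Plaksin \cite{Pla} for $\gamma<2$, by
arguments special to binary quadratic forms. Heath-Brown \cite{HB} considered
the $x^\varepsilon$-smooth numbers, and bounded the moments of order $3/2$ and
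$2$ by $x^{1+\varepsilon}$ and $x^{7/6+\varepsilon}$. The best general result
is that of Matom\"aki and Radziwi\l\l\ \cite{MR2}, who obtained
(\ref{eq:Hooley}) for $\gamma<3/2$, for multiplicative sets as well as for
smooth numbers and for the norms from a number field. For norms they reach
$\gamma<2$ by assuming the Riemann Hypothesis (RH) for all Hecke
$L$-functions, and they describe $\gamma=2$ as the limit of present methods.
An arbitrary set of primes has no $L$-function to which such a hypothesis
could refer.

Here we pass the exponent $3/2$ knowing nothing about $\cP$ but a lower bound
for its density. Fix a reduced residue class $a\pmod q$ and constants
$\beta>0$, $0<\theta\leq1$, $K\geq0$. We suppose that
\begin{equation}\label{eq:dens}
\varphi(q)\sum_{\substack{w<p\leq z,\ p\in\cP\\ p\equiv a\ (q)}}
\frac{\log p}{p}\geq\beta\log\frac zw-K\qquad(1\leq w\leq z\leq X^\theta).
\end{equation}
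Let $N(X,h)$ be the number of $n\in\cN\cap[X,2X]$ with $n^+-n>h/\delta(X)$.

\begin{theo}\label{thm:main}
Let $X$ be sufficiently large, let $\cP$ be a set of primes satisfying
{\rm(\ref{eq:dens})}, and let $\cN$ be any set containing the squarefree
products of primes from $\cP$. Put $r=\lceil1/\theta\rceil$. If RH holds for
$\zeta$, then for all $h\geq2$
\[
N(X,h)\ll\frac{X\delta(X)}{h^2}\log^{2r}X.
\]
If $\beta>1/2$, and RH holds for the Dirichlet $L$-functions modulo $q$, then
for all $h\geq2$
\[
N(X,h)\ll\frac{X\delta(X)}{h^2}\log^{6r}h.
\]
All constants depend only on $q,\beta,\theta$ and $K$.
\end{theo}

The corresponding bound in \cite[Corollary~1.2]{MR2} is
$X\delta(X)h^{-3/2+\varepsilon}$.

\begin{coro}\label{cor:moments}
Assume RH for Dirichlet $L$-functions. Let $\cN$ be a multiplicative set whose
primes satisfy {\rm(\ref{eq:dens})} for all $z\geq w\geq1$. If $\beta>1/2$,
then {\rm(\ref{eq:Hooley})} holds for all $1\leq\gamma<2$. For every $\beta>0$
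we have
\begin{equation}\label{eq:second}
\frac{x}{\delta(x)}\ll\sum_{n\leq x,\ n\in\cN}(n^+-n)^2\ll
\frac{x\log^3x}{\delta(x)}.
\end{equation}
Moreover, {\rm(\ref{eq:second})} holds for the positive norms of the integers
of any number field, $\delta$ being formed with the primes which are norms of
ideals.
\end{coro}

A proof of RH for all Dirichlet $L$-functions was announced by Alp\"oge in
November 2026, and a written account is given by Liu \cite{Liu}. Granting this
work, which we have not checked, our results are unconditional.

The range $\gamma<2$ applies, for example, to the norms of ideals in a field
of degree $d\geq3$ with Galois group $S_d$, since at least $5/8$ of all
permutations have a fixed point. No hypothesis on the $L$-functions of the
field is needed. Taking for $\cP$ the primes up to $X^\theta$, we also obtain
(\ref{eq:Hooley}) for $\gamma<2$, with $\delta=1$, for the integers $n$ which
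are $n^\theta$-smooth. In this last case the conditional argument of
\cite{MR2} could presumably be adapted as well.

What is new in our approach is that positivity allows us to apply RH to the
full set of primes instead of to $\cP$. We do so in two ways. First, an empty
interval stays empty when it is divided by a prime of $\cP$, and RH limits the
overlap of the resulting intervals. This is related to a mean value estimate
under the Lindel\"of Hypothesis due to Yu \cite{Yu}, see
\cite[Theorem~4]{HB}. Second, we detect $\cN$ by a difference of two squares,
one factor of which is a sum over all primes in a progression. The underlying
inequality is that of the vector sieve of Br\"udern and Fouvry \cite{BF}. To
replace $\log X$ by $\log h$ we combine it with a version of the iteration of
Matom\"aki and Radziwi\l\l\ \cite{MR1}.

We do not obtain (\ref{eq:Hooley}) for $\gamma\geq2$, nor the exact order for
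$3/2\leq\gamma<2$ when $\beta\leq1/2$. In the latter case the first estimate
of the theorem shows that only gaps shorter than a power of $\log x$ remain to
be treated.

\section{Proofs.}
We write $\delta=\delta(X)$, so that $\delta\gg1/\log X$, and let $\cN_0$ be
the set of squarefree products of primes from $\cP$. Partial summation in
(\ref{eq:dens}) gives
\begin{equation}\label{eq:recip}
\sum_{w<p\leq z,\ p\in\cP}\frac1p\geq\frac{\beta}{\varphi(q)}
\log\frac{\log z}{\log w}-\frac{K}{\log w}\qquad(2\leq w\leq z\leq X^\theta).
\end{equation}
Lebesgue measure is denoted by $|\cdot|$, and we put
\begin{eqnarray*}
\hat\psi(t)&=&\int_{-\infty}^\infty\psi(x)e^{-itx}\,dx,\\
I&=&[\log X,\log X+1],\\
E_T(\mathcal A)&=&\{x\in\mathbb R:(e^x,e^{x+1/T}]\cap\mathcal A=\emptyset\}.
\end{eqnarray*}

Let $2\leq h\leq X^{2/3}$ and $T=X\delta/h$. If $n$ is counted by $N(X,8h)$,
then $\log(n^+/n)>\log(1+4/T)>2/T$. Hence the intervals
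$[\log n,\log n+1/T]$ are disjoint subsets of $E_T(\cN)\cap I$, and
\begin{equation}\label{eq:count}
N(X,8h)\leq T\,|E_T(\cN)\cap I|.
\end{equation}
We shall show that
\begin{equation}\label{eq:large}
|E_T(\cN_0)\cap I|\ll h^{-1}\log^{2r}X,
\end{equation}
and, if $\beta>1/2$, that
\begin{equation}\label{eq:small}
|E_T(\cN_0)\cap I|\ll h^{-1}\log^5h\qquad
\big(\log h\leq\tfrac14\log^{1/3}X\big).
\end{equation}
These estimates imply the theorem. Indeed, the theorem is trivial for bounded
$h$, (\ref{eq:large}) gives $N(X,8X^{2/3})=0$, and outside the range of
(\ref{eq:small}) we have $\log^{2r}X\ll\log^{6r}h$.

RH enters only through the following standard estimate.

\begin{lemm}\label{Lem:RH}
Assume RH for the Dirichlet $L$-functions modulo $q$, and let $\psi$ be a
fixed smooth function of compact support. For $v\geq0$ and real $t$,
\[
\varphi(q)\sum_{p\equiv a\ (q)}\frac{\log p}{p^{1+it}}\,\psi(\log p-v)
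=e^{-ivt}\hat\psi(t)+\cO\big(e^{-v/2}\log(2+|t|)\big).
\]
\end{lemm}
\begin{proof}
Prime powers and prime divisors of $q$ contribute $\cO(e^{-v/2})$. It
therefore suffices to consider, for primitive $\chi$ of conductor dividing
$q$,
\[
\sum_n\frac{\Lambda(n)\chi(n)}{n^{1+it}}\psi(\log n-v)
=-\frac1{2\pi i}\int\limits_{\Re s=1}\frac{L'}{L}(1+it+s,\chi)\,
e^{vs}\hat\psi(is)\,ds.
\]
Move the line to $\Re s=-3/2$. The pole of $\zeta$ gives the main term, and
the non-trivial zeros give
$\ll e^{-v/2}\sum_\rho(1+|\Im\rho-t|)^{-2}\ll e^{-v/2}\log(2+|t|)$. A possible
trivial zero and the new line contribute less.
\end{proof}

From \cite[Corollary~1.2(i) and Theorem~1.5(i)]{MR2} we take a bound which is
needed only for a large constant $h$.

\begin{lemm}\label{Lem:MR}
Let $\cM$ be a multiplicative set, and suppose that for some $\alpha>0$
\[
\sum_{w<p\leq z,\ p\in\cM}\frac1p\geq\alpha\sum_{w<p\leq z}\frac1p
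-\frac{K'}{\log w}\qquad(2\leq w\leq z\leq Y^\alpha).
\]
Put $\delta'=\prod_{p\leq Y,\,p\notin\cM}(1-1/p)$. For $2\leq h\leq Y\delta'$
the number of integers $y\in[Y,2Y]$ with $(y,y+h/\delta']\cap\cM=\emptyset$ is
$\ll_{\alpha,K'}Yh^{-1/3}$. The same bound holds, with a constant depending on
the field, if $\cM$ consists of the positive norms of the integers of a number
field, and the product runs over the primes which are not norms of ideals.
\end{lemm}

Fix $b\geq1$ with $\beta b-K\geq\varphi(q)$. The next lemma turns a small
proportion of empty intervals at one scale into a much smaller proportion at a
larger scale.

\begin{lemm}\label{Lem:transfer}
Assume RH for $\zeta$, and {\rm(\ref{eq:dens})}. There is a constant
$\epsilon>0$ with the following property. Let $T\geq1$, $v\geq0$ and
$e^{v+rb}\leq X^\theta$. Let $\cM$ and $\mathcal A$ be sets of positive
integers such that $p_1\cdots p_r\,\cM\subseteq\mathcal A$ whenever
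\begin{equation}\label{eq:pi}
p_i\in\cP,\qquad v+(i-1)b<\log p_i\leq v+ib\qquad(1\leq i\leq r).
\end{equation}
If the set $B=E_T(\cM)\cap[\log X-rv-r^2b,\ \log X-rv+1]$ has measure at most
$\epsilon$, then
\[
|E_T(\mathcal A)\cap I|\ll e^{-rv}\log^{2r}X+X^{-1}.
\]
\end{lemm}
\begin{proof}
Choose a smooth $\psi\geq0$ of compact support which equals $1$ on $[0,b]$.
Let $\nu_i$ be the measure which has mass
$p^{-1}\log p\cdot\psi(\log p-v-(i-1)b)$ at $\log p$ for every prime $p$,
whether in $\cP$ or not, and put $\nu=\nu_1*\cdots*\nu_r$. Then
$\hat\nu\ll1$, and Lemma~\ref{Lem:RH} with modulus $1$ yields
\[
\hat\nu(t)\ll(1+|t|)^{-2}+e^{-rv/2}\log^rX\qquad(|t|\leq X^3).
\]
Put $E=E_T(\mathcal A)\cap I$. If $x\in E$ and (\ref{eq:pi}) holds, then
$x-\log(p_1\cdots p_r)\in B$. By (\ref{eq:dens}) and the choice of $b$, the
primes $p_i$ in (\ref{eq:pi}) have $\nu_i$-mass at least $1$. Thus
$1_B*\nu\geq1$ on $E$, and
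\[
|E|\leq\int1_E\,(1_B*\nu)\,dx\leq
\int|\hat1_E(t)\hat1_B(t)\hat\nu(t)|\,dt.
\]
Both $E$ and $B$ are unions of $\cO(X)$ intervals, so their transforms are
$\cO(X/|t|)$, and the range $|t|>X^3$ contributes $\cO(1/X)$. In the remaining
range we use $|\hat1_E\hat1_B|\leq|E||B|$ for the first term of the bound for
$\hat\nu$, and the Cauchy--Schwarz inequality and Plancherel's theorem for the
second. For some constant $C\geq1$ this gives
\[
|E|\leq C\big(|E||B|+e^{-rv/2}(\log X)^r|E|^{1/2}|B|^{1/2}+X^{-1}\big),
\]
and we may take $\epsilon=1/(2C)$.
\end{proof}

To prove (\ref{eq:large}), let $h_0$ be a large constant. We may assume
$h\geq h_0$, and define $v$ by $e^{rv}=h/h_0$. As $h\leq X^{2/3}$, we have
$e^{v+rb}\leq X^\theta$. Take $\mathcal A=\cN_0$, and let $\cM$ consist of the
elements of $\cN_0$ without prime factors in $(e^v,e^{v+rb}]$. The omitted
primes satisfy $\sum p^{-1}\log p\ll1$. By (\ref{eq:recip}), therefore,
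Lemma~\ref{Lem:MR} applies to $\cM$ for $Y\ll X$, with $\alpha$ and $K'$
independent of $v$, and with $\delta'\gg\delta$.

For $x\in B$ we have $e^x\asymp Xh_0/h$. The integer $y=\lceil e^x\rceil$ is
then followed by an interval free of $\cM$ of length
\[
e^x/T-1\gg h_0/\delta\gg h_0/\delta'.
\]
Using Lemma~\ref{Lem:MR} on $\cO(1)$ dyadic ranges we find
$|B|\ll h_0^{-1/3}$, which is less than $\epsilon$ if $h_0$ is large. Now
Lemma~\ref{Lem:transfer} gives (\ref{eq:large}), and with it the first
estimate of the theorem.

It remains to prove (\ref{eq:small}), so from now on $\beta>1/2$ and
$\log h\leq\frac14\log^{1/3}X$. With a large fixed integer $u_0\geq20$ put
\[
u_1=\lceil2\log h\rceil+u_0,\qquad u_{j+1}=u_j^3,
\]
and let $J\geq1$ be the largest index with $u_J^3\leq\log X$. For
$1\leq j\leq J$ let
\[
\cP_j=\cP\cap(e^{u_j},e^{u_j^2}],\qquad L_j=\sum_{p\in\cP_j}\frac1p,
\]
and let $\omega_j(n)$ be the number of primes of $\cP_j$ dividing $n$. By
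(\ref{eq:recip}) we have $L_j\gg\log u_j$. Hence $L_j\geq1$ if $u_0$ is large,
and $\sum_j1/L_j\ll1$. Put $\eta=\theta/10$, and let $\cS$ be the set of
positive integers all of whose prime factors up to $X^{\eta/2}$ lie in $\cP$.

We need a mean value estimate in which no power of $\log X$ is lost. Recall
from \cite[Theorem~01]{HT} that a multiplicative function $G\geq0$ which is
bounded on prime powers satisfies
\begin{equation}\label{eq:HT}
\sum_{n\leq y}G(n)\ll\frac{y}{\log y}
\exp\Big(\sum_{p\leq y}\frac{G(p)}p\Big).
\end{equation}

\begin{lemm}\label{Lem:mean}
Let $0\leq k_j\leq19$ and $X^{1/2}\leq N\leq X$. Suppose that $c_n$ is
supported on $\cS\cap[e^{-30}N,e^{30}N]$, and that
$|c_n|\leq\prod_{j\leq J}(\omega_j(n)/L_j)^{k_j}$. Then for $U>0$
\[
\int\limits_{-U}^U\Big|\sum_n\frac{c_n}{n^{1+it}}\Big|^2dt\ll
\delta^2+\frac{\delta U}{N}.
\]
\end{lemm}
\begin{proof}
We may assume $U\geq N\delta$. Gallagher's inequality \cite[Theorem~1]{Gal}
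bounds the integral by
\[
\ll U^2\int\limits_{-\infty}^\infty
\Big|\sum_{x<\log n\leq x+1/U}\frac{c_n}{n}\Big|^2dx
\ll\frac U{N^2}\sum_{|m-n|\leq D}|c_mc_n|
\leq\frac U{N^2}\sum_n|c_n|^2\varrho(n),
\]
where $D=e^{31}/\delta$ and $\varrho(n)=\#\{m\in\cS:|m-n|\leq D\}$. By the
Cauchy--Schwarz inequality it suffices to show that
\begin{equation}\label{eq:two}
\sum_n|c_n|^4\ll N\delta,\qquad
\sum_{n\leq e^{30}N,\ n\in\cS}\varrho(n)^2\ll N\delta.
\end{equation}

Since $y\leq e^{y-1}$, we have $|c_n|^4\leq G(n)\prod_je^{-4k_j}$ with the
multiplicative function $G(n)=1_{\cS}(n)\prod_je^{4k_j\omega_j(n)/L_j}$. By
(\ref{eq:HT}) the first sum in (\ref{eq:two}) is
\[
\ll N\delta\exp\Big(\sum_j\big(L_j(e^{4k_j/L_j}-1)-4k_j\big)\Big)
\leq N\delta\exp\Big(\cO\Big(\sum_j\frac1{L_j}\Big)\Big)\ll N\delta.
\]
For the second sum let $|l_1|,|l_2|\leq D$. Let $s$ be the number of distinct
integers among $0,l_1,l_2$, and $\Delta$ the product of their positive
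differences. By the upper bound sieve \cite[Theorem~2.2]{HR}, the number of
$n\leq e^{30}N$ with $n,n+l_1,n+l_2\in\cS$ is
$\ll N\delta^s(\Delta/\varphi(\Delta))^2$. The function $(l/\varphi(l))^6$ has
bounded mean value. Summing over $l_1,l_2$ with H\"older's inequality we
therefore get $\ll N\delta(1+D\delta)^2\ll N\delta$.
\end{proof}

We can now define the weight which detects $\cN_0$. Fix a smooth $\psi\geq0$,
supported in $[-1,1]$, with $\sum_{v\in\mathbb Z}\psi(x-v)=1$. Put
$\lambda=\eta\log X$ and $\Psi(x)=\sum_{\lambda\leq v\leq2\lambda}\psi(x-v)$,
where $v$ always denotes an integer. For primes $p\equiv a\pmod q$ set
\[
\Pi_v(p)=\frac{\varphi(q)\log p}{\log X}\,\psi(\log p-v),
\]
and let $\Pi_v$ vanish elsewhere. Write
$\Pi=\sum_{\lambda\leq v\leq2\lambda}\Pi_v=\Pi^++\Pi^-$, where $\Pi^+$ is the
restriction of $\Pi$ to $\cP$. With $A_j=1_{\cP_j}/L_j$ and Dirichlet
convolution let $g=A_1*\cdots*A_J*1_{\cN_0}$ and
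\begin{equation}\label{eq:f}
f=(\Pi^+*\Pi^+-\Pi^-*\Pi^-)*g=\Pi*(\Pi^+-\Pi^-)*g.
\end{equation}
The first expression shows that $f(n)>0$ only if $n$ is the product of an
element of $\cN_0$ and of primes of $\cP$ larger than $h^2$. The second one
contains the factor $\Pi$, which does not depend on $\cP$.

Let $f_j$ be the last convolution in (\ref{eq:f}) with $A_j$ omitted if
$j\leq J$, and with the first factor $\Pi$ omitted if $j=J+1$. Each $f_j$ is
supported on $\cS$. Since $\Pi\ll1$, and an integer $n\leq X^2$ has $\cO(1)$
prime factors in the support of $\Pi$, we have
\begin{equation}\label{eq:fj}
f_j(n)\ll\prod_{i\leq J,\ i\neq j}\frac{\omega_i(n)}{L_i}\qquad(n\leq X^2).
\end{equation}
Moreover $\sum_pA_j(p)/p=1$ and $\sum_p\Pi(p)/p\ll1$, whence
\begin{equation}\label{eq:mass}
\sum_{m\leq X^2}\frac{g(m)+|f_{J+1}(m)|}{m}\ll
\prod_{p\leq X^2,\ p\in\cP}\Big(1+\frac1p\Big)\ll\delta\log X.
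\end{equation}

The expected mean value of $f$ near $e^x$ is
\[
M(x)=\frac1{\log X}\sum_m\frac{f_{J+1}(m)}m\,\Psi(x-\log m).
\]
We claim that
\begin{equation}\label{eq:M}
M(x)\asymp\delta,\qquad M'(x)\ll\delta\qquad(|x-\log X|\leq3).
\end{equation}
The upper bounds follow from (\ref{eq:mass}). For the lower bound write
$M(x)=(\log X)^{-2}\sum_mg(m)m^{-1}Y(x-\log m)$, where
\[
Y(z)=\varphi(q)\sum_{p\equiv a\ (q)}\frac{\log p}p
\big(2\cdot1_{\cP}(p)-1\big)\Psi(\log p)\Psi(z-\log p).
\]
The function $s\mapsto\Psi(s)\Psi(z-s)$ takes values in $[0,1]$. Outside four
intervals of length $2$ it equals the indicator function of
$[\lambda,2\lambda]\cap[z-2\lambda,z-\lambda]$. From (\ref{eq:dens}) and
Mertens' theorem for progressions we obtain
\[
Y(z)\geq(2\beta-1)\max(0,\lambda-|z-3\lambda|)-\cO(1),
\]
while $Y(z)=0$ for $z\leq0$. This is the only place where $\beta>1/2$ is used.
By (\ref{eq:mass}) the term $\cO(1)$ contributes $\cO(\delta/\log X)$ to
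$M(x)$. As $A_1*\cdots*A_J$ is supported on integers of size $X^{o(1)}$, it
remains to check that
\[
\sum_{\substack{X^{1-3\eta}\leq n\leq X^{1-2.7\eta}\\ n\in\cN_0}}\frac1n
\gg\delta\log X.
\]
Consider $n=n_0p_1\cdots p_r$, with $n_0\in\cN_0$, $n_0\leq X^{\eta/10}$, and
distinct primes $p_i\in\cP$ in $(X^{(1-3\eta)/r},X^{(1-2.8\eta)/r}]$. These
primes exceed $n_0$, and by (\ref{eq:recip}) the sum of their reciprocals is
$\gg1$. Also
\[
\sum_{n_0}\frac1{n_0}\geq\prod_{p\leq X,\ p\notin\cP}\Big(1+\frac1p\Big)^{-1}
\sum_{n\leq X^{\eta/10}}\frac{\mu^2(n)}n\gg\delta\log X,
\]
and (\ref{eq:M}) is established.

Next we compare $f$ with $M$ on the Fourier side. Let $W$ be the translate by
$\log X$ of a fixed smooth function which equals $1$ on $[0,2]$ and is
supported in $[-1,3]$. Put
\[
F(t)=\sum_n\frac{f(n)W(\log n)}{n^{1+it}},\qquad F_0=\widehat{WM},
\]
and define
\begin{align*}
P_{j,v}(t)&=\sum_{e^v<p\leq e^{v+1}}\frac{A_j(p)}{p^{1+it}}
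&&(j\leq J,\ u_j\leq v<u_j^2),\\
P_{J+1,v}(t)&=\sum_p\frac{\Pi_v(p)}{p^{1+it}}
&&(\lambda\leq v\leq2\lambda),\\
R_{j,v}(t)&=\sum_{|\log m-\log X+v|\leq5}\frac{f_j(m)}{m^{1+it}}
&&(j\leq J+1).
\end{align*}
Sums over $v$ will run over the range belonging to $j$. Fourier inversion of
$W$ shows that for each $j\leq J+1$
\[
F(t)=\frac1{2\pi}\sum_v\int\hat W(\tau)P_{j,v}(t-\tau)R_{j,v}(t-\tau)\,d\tau.
\]
For $j=J+1$ the same formula gives $F_0$ if $P_{J+1,v}(t)$ is replaced by
$e^{-ivt}\hat\psi(t)/\log X$. With $\kappa(\tau)=(1+|\tau|)^{-2}$ let
\begin{align*}
\Phi_j(t)&=\sum_ve^{v}\int\kappa(\tau)|P_{j,v}(t-\tau)|^2d\tau,\\
\Gamma_j(t)&=\sum_ve^{-v}\int\kappa(\tau)|R_{j,v}(t-\tau)|^2d\tau.
\end{align*}
Since $\hat W$ decays rapidly, the Cauchy--Schwarz inequality and
Lemma~\ref{Lem:RH} give
\begin{equation}\label{eq:CS}
|F|^2\ll\Phi_j\Gamma_j\quad(j\leq J),\qquad
|F-F_0|^2\ll\frac{\log^2(2+|t|)}{\log X}\,\Gamma_{J+1}.
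\end{equation}

Let $U\geq T$, and put $Z=\delta U/X=\delta^2U/(Th)$, so that
$Z\geq\delta^2/h$. By (\ref{eq:fj}), Lemma~\ref{Lem:mean} applies to
$R_{1,v}(t-\tau)$ with $N=Xe^{-v}$, uniformly in $\tau$. As $e^v\geq h$, we
get
\begin{equation}\label{eq:G1}
\int\limits_{-U}^U\Gamma_1\,dt\ll
\sum_v\Big(\delta^2e^{-v}+\frac{\delta U}X\Big)\ll u_1^2Z.
\end{equation}
Now let $2\leq j\leq J+1$, and let $v'$ and $v$ lie in the ranges belonging to
$j-1$ and $j$. Then $v-18v'\geq u_1\geq\log h$. For $j\leq J$ this follows from
$v\geq u_{j-1}^3$, $v'<u_{j-1}^2$ and $u_{j-1}\geq20$, and for $j=J+1$ from
$v\geq\eta\log X$ and $v'<\log^{2/3}X$. The product
\[
P_{j-1,v'}(t-\tau')^{18}R_{j,v}(t-\tau)
\]
has the form $\sum c_nn^{-1-it}$, where by (\ref{eq:fj})
\[
c_n\ll\Big(\frac{\omega_{j-1}(n)}{L_{j-1}}\Big)^{18}
\prod_{i\leq J,\ i\neq j}\frac{\omega_i(n)}{L_i}.
\]
Lemma~\ref{Lem:mean} with $N=Xe^{18v'-v}$ shows that the integral of its
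square modulus over $[-U,U]$ is $\ll e^{v-18v'}Z$, uniformly in $\tau,\tau'$.
By H\"older's inequality,
\[
\Phi_{j-1}(t)^{18}\ll u_{j-1}^{34}\sum_{v'}e^{18v'}
\int\kappa(\tau')|P_{j-1,v'}(t-\tau')|^{36}d\tau'.
\]
Summing over $v$ and $v'$ we arrive at
\begin{equation}\label{eq:Gj}
\int\limits_{-U}^U\Phi_{j-1}^{18}\Gamma_j\,dt\ll u_{j-1}^{36}V_jZ,
\end{equation}
where $V_j=u_j^2$ for $j\leq J$, and $V_{J+1}=\log X$.

Divide the range $h\leq|t|\leq U$ as follows. Put $t$ into $\cT_j$ if
$j\leq J$ is the least index with $\Phi_j(t)\leq u_j^3$, and into $\cT_{J+1}$
if there is no such index. From (\ref{eq:CS}) and (\ref{eq:G1}),
\[
\int_{\cT_1}|F|^2dt\ll u_1^5Z.
\]
For $j\geq2$ we have $1\leq u_{j-1}^{-54}\Phi_{j-1}^{18}$ on $\cT_j$. Hence
(\ref{eq:CS}) and (\ref{eq:Gj}) give, for $2\leq j\leq J$,
\[
\int_{\cT_j}|F|^2dt\ll u_j^5u_{j-1}^{-18}Z=u_{j-1}^{-3}Z,
\]
and these bounds add up to $\cO(Z)$. In the same way, since $u_J^9>\log X$,
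\[
\int_{\cT_{J+1}}|F-F_0|^2dt\ll u_J^{-18}Z\log^2U\leq
\frac{\log^2U}{\log^2X}\,Z.
\]
By (\ref{eq:M}) and Plancherel's theorem,
\[
\int_{|t|\geq h}|F_0|^2dt\ll h^{-2}\int|(WM)'|^2dx\ll\delta^2h^{-2}.
\]
Finally, for $|t|\leq h$, (\ref{eq:CS}) and (\ref{eq:mass}) give
$|F-F_0|^2\ll X^{-\eta}\log^3X$, so this range contributes $\cO(\delta^2/h)$.
As $u_1\ll\log h$, we have shown that
\begin{equation}\label{eq:L2}
\int\limits_{-U}^U|F-F_0|^2dt\ll
\frac{\delta^2\log^5h}{h}\Big(\frac UT\Big)^{3/2}\qquad(U\geq T).
\end{equation}

To return to short intervals put
\[
S(x)=T\sum_{x<\log n\leq x+1/T}\frac{f(n)W(\log n)}n,\qquad
S_0(x)=T\int\limits_x^{x+1/T}W(s)M(s)\,ds.
\]
Plancherel's theorem and a dyadic summation of (\ref{eq:L2}) yield
\[
\int|S-S_0|^2dx\ll\int|F-F_0|^2\min\Big(1,\frac{T^2}{t^2}\Big)dt\ll
\frac{\delta^2\log^5h}h.
\]
By (\ref{eq:M}) we have $S_0\gg\delta$ on $I$. Thus $S(x)>0$ for all $x\in I$
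outside a set of measure $\cO(h^{-1}\log^5h)$, and for these $x$ the interval
$(e^x,e^{x+1/T}]$ contains an integer $n$ with $f(n)>0$. Either $n\in\cN_0$,
or $n$ lies in $\cS$ and is divisible by the square of a prime $p>h^2$. By
(\ref{eq:HT}) the number of $n\leq e^2X$ of the second kind is
\[
\ll\sum_{h^2<p\leq X^{1/4}}\frac{X\delta}{p^2}+X^{3/4}\ll\frac{X\delta}{h^2}.
\]
Each of them concerns a set of $x$ of measure $1/T$, which gives $\cO(1/h)$ in
all. This proves (\ref{eq:small}), and completes the proof of the theorem.

We finally deduce the corollary, where we may take $\theta=r=1$. For large $X$
we have
\[
\sum_{X\leq n\leq2X,\ n\in\cN}(n^+-n)^\gamma\ll X\delta^{1-\gamma}
+\delta^{-\gamma}\sum_{2\leq2^k\leq X}2^{k\gamma}N(X,2^k).
\]
If $\beta>1/2$ and $\gamma<2$, the second estimate of the theorem bounds this
by $X\delta^{1-\gamma}$. If $\gamma=2$, the first estimate bounds it by
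$X\delta^{-1}\log^3X$. We sum over dyadic $X$, using that $\delta(X)$ is
non-increasing. The lower bounds follow from H\"older's inequality, since the
gaps add up to at least $x-1$, and by (\ref{eq:HT}) there are
$\ll x\delta(x)$ of them.

Now let $\cN$ be the set of positive norms of the integers of a number field.
It is contained in the multiplicative set of norms of ideals, which gives the
lower bound. It is closed under multiplication, and contains the primes which
split completely in the normal closure of the narrow Hilbert class field. By
the prime ideal theorem these primes satisfy (\ref{eq:dens}) with $q=1$ and
some $\beta>0$. We use them as multipliers in Lemma~\ref{Lem:transfer}, with
$\cM=\mathcal A=\cN$, $r=1$, $e^v=h/h_0$ and $T=X\delta/h$, where $\delta$ is
as in the corollary. The last assertion of Lemma~\ref{Lem:MR} gives
$|B|\leq\epsilon$ as before. From (\ref{eq:count}) we obtain
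$N(X,h)\ll X\delta h^{-2}\log^2X$, and (\ref{eq:second}) follows by the same
summation.

\end{document}
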